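\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,esint}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\Leb}{{\mathcal L}^2}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title{Continuity and discontinuity of functions of almost least gradient
\thanks{{\bf Mathematics Subject Classification}: Primary 26B30; Secondary 30L99, 49N60.
\hfill\break {\it Keywords\,}: least gradient, almost minimizer, quasiminimizer, BV,
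metric measure space, jump set, Dini condition.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that on doubling metric measure spaces with a $(1,1)$-Poincar\'e inequality,
almost minimizers of the total variation are continuous at every point outside their jump
sets, provided that the errors in the minimality satisfy a Dini condition. This contains
the known theorems on functions of least gradient and on minimizers of the area functional.
The main tool is a pointwise potential estimate that holds for all BV functions. The Dini
condition is sharp: if a concave error fails it, then on a normed plane there is an almost
minimizer that is unbounded in every open set. We also construct, for every $Q>1$, a
function of $Q$-quasi least gradient in the Euclidean plane that is nowhere continuous.
\end{abstract}

\section{Introduction}

Functions of least gradient in Euclidean domains are classical objects in the theory of
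minimal surfaces; see \cite{BDG}, \cite{SWZ} and the monograph \cite{GM}. They can have
jumps, so the best continuity one can ask for is continuity at each point outside the jump
set. Hakkarainen, Korte, Lahti and Shanmugalingam proved that this holds in any complete
metric space with a doubling measure and a $(1,1)$-Poincar\'e inequality, both for functions
of least gradient and for minimizers of the area functional
\cite[Theorems~4.1 and~6.2]{HKLS}. Lahti \cite{L} then derived the first of these results
from a weak Harnack inequality, which gives semicontinuity of sub- and superminimizers at
every point. Related criteria for the total variation flow are found in \cite{DGK} and
\cite{BKP}.

These results require exact minimality. For energies of growth $p>1$ much less is needed.
Quasiminimizers are H\"older continuous \cite{GG}, \cite{KS}, and so are scalar almost
minimizers in the sense of Anzellotti \cite{An}, however slowly the error tends to zero
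\cite{DEF}. For $p=1$, sets with quasiminimal boundary satisfy density and porosity
estimates \cite{KKLS}. Partial regularity of almost minimizers in BV is obtained in
\cite{Li}, under an ellipticity assumption that excludes the total variation. Functions of
$Q$-quasi least gradient are considered in \cite{HKLS}, but their continuity is established
there only for $Q=1$. The goal of this paper is to determine how much minimality the
continuity theorem needs.

We work in the same spaces as \cite{HKLS}, and consider functions $u$ such that
\[
 \|Du\|(B)\le(1+\omega(r))\,\|D(u+\varphi)\|(B)+\kappa(r)\frac{\mu(B)}{r}
\]
for all balls $B$ of radius $r$ and all $\varphi$ with compact support in $B$. Functions of
least gradient correspond to $\omega=\kappa=0$, and minimizers of the area functional
satisfy the inequality with $\omega=0$ and $\kappa(r)=r$. In Theorem~\ref{thm:main} we show
that $u$ is continuous everywhere outside its jump set as soon as
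\[
 \int_0^1\big(\omega(r)+\kappa(r)\big)\frac{dr}{r}<\infty .
\]
We also bound the oscillation of $u$ on balls, and determine the size of the jump at each
point up to a constant factor. The proof rests on an estimate, valid for every BV function
at every point, in terms of a potential of the deviation of the function from minimality.

The Dini condition is also necessary. Suppose that it fails, and that $\omega(r)/r$ and
$\kappa(r)/r$ are nonincreasing, as they are for concave moduli. Then, on the plane with
the maximum norm, there is an almost minimizer with these errors that is unbounded in every
open set (Theorem~\ref{thm:sharp}). So there is no intermediate behavior: either continuity
holds off the jump set in every space, or it can fail at all points.

It remains to consider quasiminimizers, for which the comparison is made on the support of
the perturbation and not merely on balls. In view of the results for $p>1$ and for sets,
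one would expect the continuity theorem to extend to them. We show in
Theorem~\ref{thm:quasi} that this is false for every $Q>1$, already in unweighted $\R^n$,
$n\ge2$, and that assuming local boundedness does not help. One question is left open: for
errors $\omega(r)\to0$, we do not decide whether the Dini condition is also the exact
threshold in the particular case of unweighted Euclidean space.

Section~2 contains the definitions and the known facts that we use. The potential estimate
is proved in Section~3 and applied to continuity in Section~4. Section~5 shows that the
Dini condition is sharp, and Section~6 deals with functions of quasi least gradient.

\section{Notation and background}

Let $(X,d,\mu)$ be a complete metric space with a Borel regular measure satisfying
$0<\mu(B(x,2r))\le c_d\,\mu(B(x,r))<\infty$ for all open balls $B(x,r)$. We assume the
$(1,1)$-Poincar\'e inequality
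\[
 \fint_{B(x,r)}|u-u_{B(x,r)}|\,d\mu\le c_P\,r\fint_{B(x,\lambda r)}g\,d\mu
\]
for all locally integrable $u$ and all upper gradients $g$ of $u$. Here $\lambda\ge1$ and
$u_B=\fint_Bu\,d\mu$ is the mean value. Unless otherwise stated, $C$ denotes constants
depending only on $c_d$, $c_P$ and $\lambda$. The set $\Omega\subset X$ is always open.

The total variation of $u\in L^1_\loc(U)$ in an open set $U$ is
\[
 \|Du\|(U):=\inf\Big\{\liminf_{i\to\infty}\int_U\Lip u_i\,d\mu:\
 \Lip_\loc(U)\ni u_i\to u\text{ in }L^1_\loc(U)\Big\},
\]
where $\Lip u(x):=\limsup_{y\to x}|u(y)-u(x)|/d(y,x)$. Upper gradients lead to the same
quantity \cite{ADM}. We write $u\in\BV_\loc(\Omega)$ if $u\in L^1_\loc(\Omega)$ and
$\|Du\|(U)<\infty$ for all $U\Subset\Omega$. Then $\|Du\|$ is a Radon measure on $\Omega$
\cite{M}, and it is subadditive in $u$. The functions in $\BV_\loc(\Omega)$ with compact
support in $\Omega$ form the class $\BV_c(\Omega)$, and
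$\|u\|_{\BV}:=\|u\|_{L^1(X)}+\|Du\|(X)$. We put
\[
 \Theta_u(x,r):=\frac{r\,\|Du\|(B(x,r))}{\mu(B(x,r))}.
\]

Let $u\in\BV_\loc(\Omega)$, let $k\in\R$, and let $0\le\eta\le1$ be $L$-Lipschitz. By
\cite[Lemmas~3.5 and~3.2]{HKLS} we have, as measures,
\begin{gather}
 \|Du\|=\|D\min\{u,k\}\|+\|D(u-k)_+\|,\label{eq:trunc}\\
 d\|D(\eta u)\|\le\eta\,d\|Du\|+L|u|\,d\mu.\label{eq:leibniz}
\end{gather}
The Poincar\'e inequality and the Sobolev--Poincar\'e inequality \cite[Theorem~4.21]{BB}
pass to BV functions by approximation. Thus there is $\nu>1$, depending only on $c_d$, such
that for $B=B(x,r)$,
\begin{gather}
 \fint_B|u-u_B|\,d\mu\le C\,\Theta_u(x,\lambda r),\label{eq:poincare}\\
 \Big(\fint_B|u-u_B|^{\nu/(\nu-1)}\,d\mu\Big)^{(\nu-1)/\nu}
 \le C\,\Theta_u(x,2\lambda r),\label{eq:sobolev}
\end{gather}
whenever the ball on the right is relatively compact in $\Omega$.

The approximate upper and lower limits of $u$ are
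\[
 u^\vee(x):=\inf\Big\{t\in\R:\ \lim_{r\to0}
 \frac{\mu(\{u>t\}\cap B(x,r))}{\mu(B(x,r))}=0\Big\},\qquad u^\wedge:=-(-u)^\vee,
\]
and the jump set is $S_u:=\{u^\wedge<u^\vee\}$. Since $u^\wedge=u=u^\vee$ almost
everywhere, $\mu(S_u)=0$.

\begin{definition}
Let $Q\ge1$. As in \cite{HKLS}, $u\in\BV_\loc(\Omega)$ is of \emph{$Q$-quasi least gradient}
in $\Omega$ if
\begin{equation}\label{eq:quasi}
 \|Du\|(K)\le Q\,\|D(u+\varphi)\|(K)
\end{equation}
for every $\varphi\in\BV_c(\Omega)$, where $K$ is the support of $\varphi$. For $Q=1$ we
say that $u$ is of \emph{least gradient}.
\end{definition}

The two measures in \eqref{eq:quasi} agree outside $K$, so $K$ may be replaced by any
larger Borel set that is relatively compact in $\Omega$.

A \emph{modulus} is a nondecreasing function $\omega:(0,\infty)\to[0,\infty)$. We set
$\widehat\omega(r):=\int_0^r\omega(s)\,ds/s$, and call $\omega$ a \emph{Dini modulus} if
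$\widehat\omega(1)<\infty$.

\begin{definition}
Let $\omega$ and $\kappa$ be moduli. A function $u\in\BV_\loc(\Omega)$ is of
\emph{$(\omega,\kappa)$-almost least gradient} in $\Omega$ if
\begin{equation}\label{eq:almost}
 \|Du\|(B)\le(1+\omega(r))\,\|D(u+\varphi)\|(B)+\kappa(r)\frac{\mu(B)}{r}
\end{equation}
for every ball $B=B(x,r)\Subset\Omega$ and every $\varphi\in\BV_c(B)$.
\end{definition}

Following the classical theory of minimal sets \cite{Giu}, we define the \emph{deviation}
of $u\in\BV_\loc(\Omega)$ in $B=B(x,r)\Subset\Omega$ by
\[
 \Psi_u(x,r):=\sup_{\varphi\in\BV_c(B)}\big(\|Du\|(B)-\|D(u+\varphi)\|(B)\big).
\]
It is nonnegative and nondecreasing in $r$, and $\Psi_{-u}=\Psi_u$. Only those $\varphi$
with $\|D(u+\varphi)\|(B)\le\|Du\|(B)$ matter in the supremum, so \eqref{eq:almost} implies
\begin{equation}\label{eq:dev}
 \frac{r\,\Psi_u(x,r)}{\mu(B(x,r))}\le\omega(r)\,\Theta_u(x,r)+\kappa(r).
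\end{equation}
Conversely, if $\omega\le1$ and $\Psi_u(x,r)\le\frac12\omega(r)\|Du\|(B(x,r))$ for all
balls, then \eqref{eq:almost} holds with $\kappa=0$, because
$(1+\omega)(1-\omega/2)\ge1$.

\section{A potential estimate for BV functions}

The following estimate assumes no minimality at all.

\begin{proposition}\label{prop:potential}
Let $u\in\BV_\loc(\Omega)$, $B(x,2r)\Subset\Omega$ and $k\in\R$. Then
\[
 u^\vee(x)\le k+C\fint_{B(x,r)}(u-k)_+\,d\mu
 +C\int_0^{2r}\frac{\Psi_u(x,s)}{\mu(B(x,s))}\,ds .
\]
\end{proposition}

When $\Psi_u=0$ this is the weak Harnack inequality of \cite[Section~3]{L}. To prove the
proposition we need two lemmas. The first is the De Giorgi inequality of \cite{KKLS},
\cite{HKL} and \cite{L}, with the error term retained.

\begin{lemma}\label{lem:cacc}
Let $u\in\BV_\loc(\Omega)$, $B=B(x,r)\Subset\Omega$ and $k\in\R$. Then
\[
 \|D(u-k)_+\|(B(x,r/2))\le\frac4r\int_B(u-k)_+\,d\mu+\Psi_u(x,r).
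\]
\end{lemma}

\begin{proof}
Take a $4/r$-Lipschitz function $0\le\eta\le1$ with $\eta=1$ in $B(x,r/2)$ and $\eta=0$
outside $B(x,3r/4)$. Put $v:=(u-k)_+$. Since $u-\eta v=\min\{u,k\}+(1-\eta)v$, we get from
\eqref{eq:trunc} and \eqref{eq:leibniz}
\begin{multline*}
 \|D\min\{u,k\}\|(B)+\|Dv\|(B)\le\|D(u-\eta v)\|(B)+\Psi_u(x,r)\\
 \le\|D\min\{u,k\}\|(B)+\int_B(1-\eta)\,d\|Dv\|+\frac4r\int_Bv\,d\mu+\Psi_u(x,r).
\end{multline*}
All the terms are finite, and cancelling gives the claim.
\end{proof}

Applying the lemma to $u$ and $-u$ and using \eqref{eq:trunc}, we also obtain
\begin{equation}\label{eq:cacc2}
 \Theta_u(x,r/2)\le C\Big(\fint_{B(x,r)}|u-k|\,d\mu
 +\frac{r\,\Psi_u(x,r)}{\mu(B(x,r))}\Big).
\end{equation}

Given a ball $B(x,r)\Subset\Omega$, we write for $j=0,1,\dots$
\begin{equation}\label{eq:scales}
 r_j:=(4\lambda)^{-j}r,\qquad B_j:=B(x,r_j),\qquad
 e_j:=\frac{r_j\Psi_u(x,r_j)}{\mu(B_j)}.
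\end{equation}
In the second lemma we raise the level once at each scale, by an amount adapted to $u$.
This idea is due to Kilpel\"ainen and Mal\'y \cite{KM}.

\begin{lemma}\label{lem:iter}
Let $u\in\BV_\loc(\Omega)$, $B(x,r)\Subset\Omega$ and $k\in\R$, and put
$a_0:=\fint_{B_0}(u-k)_+\,d\mu$. Then for every $n\in\N$,
\[
 \fint_{B_n}(u-k)_+\,d\mu\le C\Big(a_0+\sum_{j<n}e_j\Big),\qquad\text{and}\qquad
 u^\vee(x)\le k+C\Big(a_0+\sum_{j=0}^\infty e_j\Big).
\]
\end{lemma}

\begin{proof}
Let $L\ge1$ be a constant to be chosen, and define
\[
 k_0:=k,\qquad a_j:=\fint_{B_j}(u-k_j)_+\,d\mu,\qquad k_{j+1}:=k_j+La_j .
\]
We claim that
\begin{equation}\label{eq:decay}
 a_{j+1}\le\tfrac12(a_j+e_j).
\end{equation}
If $a_j=0$, then $a_{j+1}=0$. Otherwise let $v:=(u-k_{j+1})_+$ and
$E:=\{v>0\}\cap B_{j+1}$. Chebyshev's inequality and doubling give
\[
 \mu(E)\le L^{-1}\mu(B_j)\le CL^{-1}\mu(B_{j+1}).
\]
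For large $L$ we thus have $\mu(E)\le\mu(B_{j+1})/2$, and so
\[
 \tfrac12\int_{B_{j+1}}v\,d\mu\le\int_E(v-v_{B_{j+1}})\,d\mu .
\]
We apply H\"older's inequality and \eqref{eq:sobolev} to the right side, noting that
$2\lambda r_{j+1}=r_j/2$. Together with Lemma~\ref{lem:cacc} and $v\le(u-k_j)_+$, this yields
\[
 a_{j+1}\le CL^{-1/\nu}\,\Theta_v(x,r_j/2)\le CL^{-1/\nu}(a_j+e_j).
\]
Hence \eqref{eq:decay} holds for a suitable $L=L(c_d,c_P,\lambda)$.

Summing \eqref{eq:decay}, we find that $\sum_{j\le n}a_j\le2a_0+\sum_{j<n}e_j$. The first
assertion follows, since
\[
 \fint_{B_n}(u-k)_+\,d\mu\le a_n+k_n-k\le L\sum_{j\le n}a_j .
\]
For the second we may assume that $\sum_je_j<\infty$. Then $a_j\to0$, and $k_j$ increases
to a limit $k_\infty\le k+L(2a_0+\sum_je_j)$. For $t>k_\infty$ we have
\[
 \frac{\mu(\{u>t\}\cap B_j)}{\mu(B_j)}\le\frac{a_j}{t-k_\infty}\to0 .
\]
By doubling, $\{u>t\}$ has density zero at $x$. Thus $u^\vee(x)\le k_\infty$.
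\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:potential}]
The monotonicity of $\Psi_u(x,\cdot)$ and doubling give
\[
 e_j\le c_d\int_{r_j}^{2r_j}\frac{\Psi_u(x,s)}{\mu(B(x,s))}\,ds .
\]
The intervals $(r_j,2r_j)$ are disjoint, so the claim follows from Lemma~\ref{lem:iter}.
\end{proof}

\section{Continuity of functions of almost least gradient}

We can now prove the main positive result.

\begin{theorem}\label{thm:main}
Let $\omega$ and $\kappa$ be Dini moduli, and let $u$ be of $(\omega,\kappa)$-almost least
gradient in $\Omega$.
\begin{enumerate}
\item[\rm(a)] Whenever $B(x,2\lambda r)\Subset\Omega$,
\[
 \sup_{B(x,r)}u^\vee-\inf_{B(x,r)}u^\wedge
 \le Ce^{C\widehat\omega(2r)}\big(\Theta_u(x,2\lambda r)+\widehat\kappa(2r)\big).
\]
\item[\rm(b)] The functions $u^\vee$ and $u^\wedge$ are real-valued, and they are upper and
lower semicontinuous in $\Omega$, respectively. In particular, the representative $u^\vee$
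is continuous at every point of $\Omega\setminus S_u$.
\item[\rm(c)] At every $x\in\Omega$,
\[
 C^{-1}\limsup_{r\to0}\Theta_u(x,r)\le u^\vee(x)-u^\wedge(x)
 \le C\liminf_{r\to0}\Theta_u(x,r).
\]
\end{enumerate}
\end{theorem}

For functions of least gradient, (b) is known from \cite{HKLS} and \cite{L}, and (a) and
(c) follow easily from the estimates of \cite{L}; compare (c) also with the criteria in
\cite{DGK} and \cite{BKP}. The difficulty when $\omega\ne0$ is that the bound
\eqref{eq:dev} involves $\Theta_u$, which is not known in advance to stay bounded at small
scales. The following lemma shows that it does.

\begin{lemma}\label{lem:gronwall}
Let $u$ be as in Theorem~\ref{thm:main}, and let $B(x,\lambda r)\Subset\Omega$. Then each
of the numbers
\[
 \sup_{0<s\le r}\Theta_u(x,s),\qquad u^\vee(x)-u_{B(x,r)},\qquad u_{B(x,r)}-u^\wedge(x)
\]
is at most $Ce^{C\widehat\omega(2r)}\big(\Theta_u(x,\lambda r)+\widehat\kappa(2r)\big)$.
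\end{lemma}

\begin{proof}
We use the notation \eqref{eq:scales}, and set $k:=u_{B_0}$ and
\[
 A_n:=\Theta_u(x,\lambda r)+\sum_{j<n}e_j .
\]
By \eqref{eq:poincare} and Lemma~\ref{lem:iter}, applied to $u$ and $-u$, we have
$\fint_{B_n}|u-k|\,d\mu\le CA_n$ for all $n\ge0$. Doubling and \eqref{eq:cacc2} now give
\[
 \Theta_u(x,r_{n+1})\le C\,\Theta_u(x,r_n/2)\le C(A_n+e_n)=CA_{n+1}.
\]
Also $\Theta_u(x,r_0)\le CA_0$. Hence $\Theta_u(x,r_n)\le CA_n$ for all $n$, and by
\eqref{eq:dev},
\[
 A_{n+1}=A_n+e_n\le(1+C\omega(r_n))A_n+\kappa(r_n).
\]
Since $\omega$ is nondecreasing, $\sum_j\omega(r_j)\le2\widehat\omega(2r)$, and the same
holds for $\kappa$. It follows by induction that
\[
 \sup_nA_n\le e^{C\widehat\omega(2r)}\big(\Theta_u(x,\lambda r)+2\widehat\kappa(2r)\big).
\]
This bounds $\Theta_u(x,r_n)$, and by doubling also $\Theta_u(x,s)$ for all $s\le r$. The
other two bounds follow from the second assertion of Lemma~\ref{lem:iter}, applied to $u$
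and $-u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $B(x,2\lambda r)\Subset\Omega$ and $y\in B(x,r)$. By doubling and \eqref{eq:poincare},
\[
 \Theta_u(y,\lambda r)+|u_{B(y,r)}-u_{B(x,2r)}|\le C\,\Theta_u(x,2\lambda r).
\]
Lemma~\ref{lem:gronwall}, applied at each such $y$, proves (a) and shows that $u^\vee$ and
$u^\wedge$ are locally bounded.

Now fix $x\in\Omega$ and $R>0$ with $B(x,2\lambda R)\Subset\Omega$. The same lemma shows that
\[
 H:=\sup\{\Theta_u(y,s):\ y\in B(x,R),\ 0<s\le R\}<\infty .
\]
Let $k>u^\vee(x)$, $r\le R/2$ and $y\in B(x,r)$. Proposition~\ref{prop:potential} and
\eqref{eq:dev} give
\[
 u^\vee(y)\le k+C\fint_{B(x,2r)}(u-k)_+\,d\mu
 +C\big(H\widehat\omega(2r)+\widehat\kappa(2r)\big).
\]
The function $u$ is bounded near $x$, and $\{u>k\}$ has density zero at $x$. So the right
side tends to $k$ as $r\to0$. Thus $u^\vee$ is upper semicontinuous at $x$, and by
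considering $-u$ we see that $u^\wedge$ is lower semicontinuous at $x$. If $x\notin S_u$, then
\[
 u^\vee(x)=u^\wedge(x)\le\liminf_{y\to x}u^\wedge(y)\le\liminf_{y\to x}u^\vee(y)
 \le\limsup_{y\to x}u^\vee(y)\le u^\vee(x),
\]
which completes the proof of (b).

The second inequality in (c) follows from (a). For the first, \eqref{eq:cacc2} and
\eqref{eq:dev} give, for $r\le R$,
\[
 \Theta_u(x,r/2)\le C\Big(\fint_{B(x,r)}|u-u^\wedge(x)|\,d\mu+H\omega(r)+\kappa(r)\Big).
\]
As $r\to0$, the upper limit of the mean value is at most $u^\vee(x)-u^\wedge(x)$ by (b),
while $\omega(r)$ and $\kappa(r)$ tend to zero.
\end{proof}

The area functional $\mathcal F(u,\cdot)$ of \cite[Section~6]{HKLS} is the relaxation of
the integral of $\sqrt{1+g_u^2}$, where $g_u$ is an upper gradient of $u$. Since
$t\le\sqrt{1+t^2}\le1+t$, a minimizer $u$ satisfies
\[
 \|Du\|(B)\le\mathcal F(u,B)\le\mathcal F(u+\varphi,B)\le\|D(u+\varphi)\|(B)+\mu(B)
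\]
for all balls $B\Subset\Omega$ and all $\varphi\in\BV_c(B)$. This is \eqref{eq:almost} with
$\omega=0$ and $\kappa(r)=r$. So Theorem~\ref{thm:main} contains both continuity theorems
of \cite{HKLS}, and the next corollary applies in both cases.

\begin{corollary}
If in Theorem~\ref{thm:main} we have $\kappa(r)=O(r)$ as $r\to0$, then
$\Lip u^\vee(x)<\infty$ for almost every $x\in\Omega$.
\end{corollary}

\begin{proof}
By the differentiation theorem for Radon measures, $\Theta_u(x,r)=O(r)$ as $r\to0$ for
almost every $x$. Now apply Theorem~\ref{thm:main}(a).
\end{proof}

\section{Sharpness of the Dini condition}

In this section $X$ is $\R^2$ with the norm $\max\{|x_1|,|x_2|\}$ and the Lebesgue measure
$\Leb$. This space is bi-Lipschitz equivalent to the Euclidean plane, so it satisfies our
standing assumptions. Its balls are squares with sides parallel to the axes. At points of
differentiability we have $\Lip u=|\partial_1u|+|\partial_2u|$. Lower semicontinuity and
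mollification therefore give $\|Du\|=|D_1u|+|D_2u|$, where $D_iu$ are the distributional
partial derivatives.

\begin{theorem}\label{thm:sharp}
Let $\omega$ and $\kappa$ be moduli such that $\omega(r)/r$ and $\kappa(r)/r$ are
nonincreasing, and suppose that at least one of them is not a Dini modulus. Then there is a
function $u$ of $(\omega,\kappa)$-almost least gradient in $X$ such that
$\esssup_Uu=\infty$ for every nonempty open set $U\subset X$.
\end{theorem}

No representative of such a function is continuous at any point, although $S_u$ has measure
zero. For the proof we need two lemmas. The first is a standard category argument, which
will be used again in Section~6.

\begin{lemma}\label{lem:baire}
Let $\ell$ be a linear function on $\R^2$, and let $\mathcal A$ be a nonempty subset of
$\ell+\BV(\R^2)$. Suppose that for every $u\in\mathcal A$, every nonempty open set $U$ and
all $M,\eps>0$, there is $v\in\mathcal A$ with $\|v-u\|_\BV<\eps$ and $\esssup_Uv>M$. Then
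the closure of $\mathcal A$ in the metric $\|u-v\|_\BV$ contains a function whose essential
supremum is infinite on every nonempty open set.
\end{lemma}

\begin{proof}
The closure is a complete metric space. For each $U$ and $M$, its subset
$\{u:\esssup_Uu>M\}$ is open, and it is dense by assumption. Let $U$ run through a
countable base and $M$ through $\N$, and apply Baire's theorem.
\end{proof}

We call a function on $\R^2$ \emph{polygonal} if it is affine on each component of the
complement of some finite union of lines. These components are its \emph{pieces}. The
second lemma inserts an arbitrarily high peak into an affine function. The peak rests on a
jump, which grows by a factor of about $1+\gamma\omega(t)$ at the dyadic scale $t$.

\begin{lemma}\label{lem:peak}
Let $\omega\le1$ be a modulus that is not Dini, with $\omega(r)/r$ nonincreasing. Let
$\ell(x)=ax_1+bx_2$ with $a,b>0$, and let $0<\sigma<1$ and $M>0$. Then there is a polygonal
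function $v$, with both partial derivatives nonzero on each piece, such that
\begin{enumerate}
\item[\rm(i)] $v=\ell$ outside $[0,\sigma]^2$, and $\|v-\ell\|_\BV\le C(a,b)\,\sigma^2$;
\item[\rm(ii)] $v>M$ on a nonempty open subset of $[0,\sigma]^2$;
\item[\rm(iii)] $\Psi_v(x,r)\le\frac14\omega(r)\|Dv\|(B(x,r))$ for all $x$ and $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $\omega>0$, since $\omega$ is nondecreasing and not Dini. Put
\[
 c:=\min\{a,b\},\qquad h:=\frac{c\sigma}2,\qquad
 \rho:=\frac{h}{4\max\{a,b\}}\le\frac\sigma8,\qquad\gamma:=\frac1{2000},
\]
and $t_i:=2^{1-i}\rho$. For an integer $N\ge1$, define $G:(0,2\rho]\to[1,\infty)$ by
\[
 G(t_0):=1,\qquad G(t_{i+1}):=(1+\gamma\omega(t_{i+1}))\,G(t_i)\quad(0\le i<N),
\]
interpolating affinely and continuing the last affine piece down to $0$. On
$(t_{i+1},t_i)$ we have $-G'=\gamma\omega(t_{i+1})G(t_i)/t_{i+1}$. The monotonicity of
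$\omega$ and of $\omega(r)/r$ thus gives
\begin{equation}\label{eq:G1}
 0<-G'(t)\le2\gamma\,\frac{\omega(t)}{t}\,G(t)\qquad\text{for a.e. }t\in(0,2\rho).
\end{equation}
Since $2\gamma\omega\le1/2$, integration yields
\begin{equation}\label{eq:G2}
 G(t)\le(T/t)^{1/2}\,G(T)\qquad\text{for }0<t\le T\le2\rho .
\end{equation}
As $\sum_i\omega(t_i)=\infty$, we can fix $N$ so that $hG(t_N)/2>M$.

Let $S:=(0,\rho)^2$, and define
\[
 v(x):=\begin{cases}
 \frac h2\,G(x_1+x_2)&\text{if }x\in S,\\[2pt]
 \ell(x)+\chi_{(0,\infty)^2}(x)\big(h-\frac c2(x_1+x_2)\big)_+&\text{if }x\notin S.
 \end{cases}
\]
This function is polygonal with nonzero partial derivatives, and (ii) holds. Property (i)
follows from $G(t)\le(2\rho/t)^{1/2}$ and $|G'(t)|\le G(t)/t$, which do not depend on $N$.

The measures $D_1v$ and $D_2v$ are nonpositive in $S$ and nonnegative outside
$\overline S$. On the left and bottom sides of $S$, the outer trace of $v$ is at most
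$h/4$ and the inner trace is $hG/2\ge h/2$. On the right and top sides, the outer trace is
at least $h$, and the inner trace is at most $3h/4$ because $G\le G(\rho)\le3/2$ there.
Hence on each side of $S$ the function $v$ jumps upwards as the transversal coordinate
increases, and
\begin{equation}\label{eq:jump}
 \text{the jump at }x\in\partial S\text{ is at least }\tfrac h6\,G(x_1+x_2).
\end{equation}

To prove (iii), let $B=B(x,r)$ and $\varphi\in\BV_c(B)$. Since $D_i\varphi(B)=0$,
\[
 \|D(v+\varphi)\|(B)\ge|D_1v(B)+D_2v(B)| .
\]
This shows that $\Psi_v(x,r)=0$ if $B\subset S$ or $B\cap S=\emptyset$, and that in all cases
\begin{equation}\label{eq:loss}
 \Psi_v(x,r)\le2\|Dv\|(B\cap S)=2h\int_{B\cap S}|G'(y_1+y_2)|\,dy .
\end{equation}
Suppose then that $B$ meets $S$ but is not contained in it. Write
\[
 B\cap S=(z_1,z_1+p)\times(z_2,z_2+q),\qquad m:=\max\{p,q\}\le2r,
\]
and $T:=z_1+z_2+p+q\le2\rho$.

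We first claim that $B$ contains a part of $\partial S\cap\partial(B\cap S)$ of length at
least $m$. If $B$ crosses both a horizontal and a vertical side of $S$, it contains such a
part of length $p+q$. If it crosses only horizontal sides, it contains one of length $p$,
and $p=2r=m$. The remaining case is symmetric. On this part $G(y_1+y_2)\ge G(T)$, so by
\eqref{eq:jump},
\begin{equation}\label{eq:gain}
 \|Dv\|(B)\ge\tfrac h6\,G(T)\,m .
\end{equation}

Next, for $y\in B\cap S$ write $t:=y_1+y_2$ and $\tau:=t-z_1-z_2$, so that $0<\tau<2m$ and
$\tau\le t$. Then
\[
 \frac{\omega(t)}t\le\frac{\omega(m)}{\min\{t,m\}}\le\frac{2\omega(m)}\tau,\qquad
 \frac Tt\le\frac{p+q}\tau\le\frac{2m}\tau .
\]
For fixed $\tau$, the coordinate $y_1$ ranges over an interval of length at most $\tau$.
Thus \eqref{eq:G1} and \eqref{eq:G2} give
\[
 \int_{B\cap S}|G'(y_1+y_2)|\,dy
 \le4\gamma\omega(m)G(T)\int_0^{2m}\Big(\frac{2m}\tau\Big)^{1/2}d\tau
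 =16\gamma\omega(m)G(T)\,m .
\]
Combining this with \eqref{eq:loss}, \eqref{eq:gain} and
$\omega(m)\le\omega(2r)\le2\omega(r)$, we get
$\Psi_v(x,r)\le384\,\gamma\,\omega(r)\|Dv\|(B)$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Suppose first that $\omega$ is not Dini. Replacing it by $\min\{\omega,1\}$, we may assume
that $\omega\le1$. Let $\mathcal A$ consist of the polygonal functions
$u\in x_1+x_2+\BV(\R^2)$ that have both partial derivatives nonzero on each piece and
satisfy, for some $q=q(u)\in[\frac14,\frac12)$,
\begin{equation}\label{eq:classA}
 \Psi_u(x,r)\le q\,\omega(r)\|Du\|(B(x,r))\qquad\text{for all }x\text{ and }r.
\end{equation}
This class contains $x_1+x_2$. By subadditivity, for any $u$ and $v$,
\begin{equation}\label{eq:perturb}
 |\Psi_v(x,r)-\Psi_u(x,r)|\le2\|D(v-u)\|(B(x,r)).
\end{equation}
So every function in the closure of $\mathcal A$ satisfies \eqref{eq:classA} with
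$q=\frac12$, and is therefore of $(\omega,0)$-almost least gradient. It remains to verify
the hypothesis of Lemma~\ref{lem:baire}.

Let $u\in\mathcal A$, and let $U$, $M$ and $\eps$ be given. Choose a ball in $U$ on which
$u$ is affine. After a translation and reflections in the axes, which are isometries of $X$,
this ball is $B(0,R)$ and on it $u=\beta+ax_1+bx_2$ with $a,b>0$. For small $\sigma<R/2$,
let $v$ equal $u$ outside $[0,\sigma]^2$, and on $[0,\sigma]^2$ let $v-\beta$ be the
function of Lemma~\ref{lem:peak} with height $M+|\beta|$. Then $\esssup_Uv>M$, and
$\delta:=\|v-u\|_\BV\to0$ as $\sigma\to0$.

A ball of radius $r\le R/4$ either misses $[0,\sigma]^2$ or lies in $B(0,R)$. In both cases
$v$ satisfies \eqref{eq:classA} on it with the same $q$ as $u$. Since $u$ has finitely many
pieces, there is $m_0>0$ such that $\|Du\|(B)\ge m_0$ for all balls $B=B(x,r)$ with
$r>R/4$. For these balls and $\delta<m_0/2$, \eqref{eq:perturb} gives
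\[
 \Psi_v(x,r)\le q\,\omega(r)\|Dv\|(B)+3\delta
 \le\Big(q+\frac{6\delta}{m_0\,\omega(R/4)}\Big)\omega(r)\|Dv\|(B).
\]
For small $\sigma$ we thus have $v\in\mathcal A$ and $\delta<\eps$, as required.

Suppose now that $\kappa$ is not Dini. With $|x|$ denoting the norm of $X$, put
\[
 f(x):=\int_{\min\{|x|,1\}}^1\kappa(t)\frac{dt}t .
\]
This is a nonnegative function in $W^{1,1}(\R^2)$ that tends to infinity at $0$. For every
$r>0$ we have $|\partial_1f|+|\partial_2f|\le\kappa(r)(1/|x|+1/r)$ almost everywhere. Hence
$\|Df\|(B)\le12r\kappa(r)=3\kappa(r)\Leb(B)/r$ for every ball $B$ of radius $r$. If
$(z_j)$ is dense in $X$, then $u:=\frac13\sum_{j\ge1}2^{-j}f(\cdot-z_j)$ satisfies
\eqref{eq:almost} and is essentially unbounded in every nonempty open set.
\end{proof}

\section{Discontinuity of functions of quasi least gradient}

In this section $\R^n$ carries the Euclidean metric and the Lebesgue measure, so that
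$\|Du\|$ is the usual variation measure $|Du|$. Condition \eqref{eq:quasi} is stronger than
\eqref{eq:almost} with $\omega=Q-1$, because the support $K$ can have any shape.
Nevertheless it gives no continuity.

\begin{theorem}\label{thm:quasi}
Let $n\ge2$ and $Q>1$. There is a function $u$ of $Q$-quasi least gradient in $\R^n$ such
that $\esssup_Uu=\infty$ for every nonempty open set $U\subset\R^n$.
\end{theorem}

The reason is that a small downward step can be paid for by a large upward jump next to it.
For example, the step function on $\R$ with successive values $0,2,1$ is of $3$-quasi least
gradient, but it violates the maximum principle. In the plane this effect can be repeated
at smaller and smaller scales without increasing $Q$ appreciably. To do so we need two
lemmas, one to check \eqref{eq:quasi} locally and one to pass from local to global.

\begin{lemma}\label{lem:slice}
Let $B\subset\R^2$ be an open disc, let $\theta>0$ and $0<\eps<1$, and let $u\in\BV(B)$
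satisfy $|Du|\le\sqrt{1+\theta^2}\,|D_2u|$. Suppose that for almost every $x_1$, the
derivative $m=m^+-m^-$ of $u(x_1,\cdot)$ satisfies
\[
 m^+(I)=0\qquad\text{or}\qquad m^-(I)\le\eps\,m^+(I)
\]
for each open interval $I$ in its domain. Then $u$ is of
$\sqrt{1+\theta^2}\,\frac{1+\eps}{1-\eps}$-quasi least gradient in $B$.
\end{lemma}

\begin{proof}
Put $q:=(1+\eps)/(1-\eps)$, so that $|m|(I)\le q|m(I)|$ for all $I$. Let $\psi$ be a BV
function of one variable that vanishes outside a compact subset $F$ of the slice. A small
open $s$-neighborhood of $F$ is a finite union of disjoint intervals $I$ with endpoints
outside $F$. On each of them $D\psi(I)=0$, whence $|m|(I)\le q|m+D\psi|(I)$. Summing and
letting $s\to0$ gives $|m|(F)\le q|m+D\psi|(F)$.

Now let $\varphi\in\BV_c(B)$ have support $K$. We apply the above to the slices of
$\varphi$ and $K$, and integrate in $x_1$. By the slicing theorem
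\cite[Theorem~3.103]{AFP},
\[
 |D_2u|(K)\le q\,|D_2(u+\varphi)|(K)\le q\,|D(u+\varphi)|(K).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:glue}
Let $u$ be of $Q_1$-quasi least gradient in $\R^2$, and suppose that $|Du|\ge c\Leb$ for
some $c>0$. Let $B=B(z,R)$ be a disc, and let $Q_2>Q_1$. Then there is $\tau>0$ with the
following property. Suppose that $v\in\BV_\loc(\R^2)$ is of $Q_1$-quasi least gradient in
$B$, that $v=u$ outside a closed disc $B'$ with center $z$ and radius at most $\tau$, and
that $|Dv|(B')\le\tau$. Then $v$ is of $Q_2$-quasi least gradient in $\R^2$.
\end{lemma}

\begin{proof}
Let $0<m<\Leb(B)/4$, and let $\tau<R/2$ satisfy $\pi\tau^2\le m$. Both numbers will be
chosen small. Let $\varphi\in\BV_c(\R^2)$ have support $K$, and put
\[
 a:=|Dv|(K),\qquad b:=|D(v+\varphi)|(K).
\]

Suppose first that $\Leb(K\cap B)\ge2m$. Then $a\ge|Du|(K\setminus B')\ge cm$. The function
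$v+\varphi$ agrees with $u$ outside $K\cup B'$, and so
\[
 a\le|Du|(K\cup B')+\tau\le Q_1|D(v+\varphi)|(K\cup B')+\tau\le Q_1b+(Q_1+1)\tau .
\]
Therefore
\begin{equation}\label{eq:case1}
 a\le Q_1b+\frac{(Q_1+1)\tau}{cm}\,a .
\end{equation}

Suppose next that $\Leb(K\cap B)<2m$. Then $\varphi$ vanishes on at least half of $B$. The
Sobolev--Poincar\'e and H\"older inequalities give, with an absolute constant $C_0$,
\[
 \int_B|\varphi|\,dx\le C_0\sqrt m\,|D\varphi|(B)\le C_0\sqrt m\,(a+b).
\]
For almost every $s\in(R/2,R)$, the boundary of $B_s:=B(z,s)$ is a null set for $|Dv|$ and
$|D\varphi|$, and both traces of $\varphi$ on $\partial B_s$ equal the restriction of
$\varphi$. We choose such an $s$ with
\[
 J:=\int_{\partial B_s}|\varphi|\,d\mathcal H^1\le\frac{2C_0\sqrt m}R\,(a+b).
\]
The function $\varphi\chi_{B_s}$ is supported in $K\cap\overline B_s\subset B$, and hence
\[
 |Dv|(K\cap\overline B_s)\le Q_1\big(|D(v+\varphi)|(K\cap B_s)+J\big).
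\]
The function $\varphi-\varphi\chi_{B_s}$ is supported in $K\setminus B_s$, and $v=u$ in a
neighborhood of this set. The quasiminimality of $u$ thus gives
\[
 |Dv|(K\setminus B_s)\le Q_1\big(|D(v+\varphi)|(K\setminus\overline B_s)+J\big).
\]
Adding the last two inequalities, we obtain
\begin{equation}\label{eq:case2}
 a\le Q_1b+\frac{4Q_1C_0\sqrt m}R\,(a+b).
\end{equation}

Take $\eps\in(0,1)$ with $(Q_1+\eps)/(1-\eps)\le Q_2$. Choosing first $m$ and then $\tau$
small enough, we get $a\le Q_1b+\eps(a+b)$ from both \eqref{eq:case1} and
\eqref{eq:case2}. Thus $a\le Q_2b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quasi}]
Let first $n=2$. Fix $\theta,\delta\in(0,\frac18)$ so small that
\[
 Q_0:=\sqrt{1+\theta^2}\;\frac{1+4\delta}{1-4\delta}<Q .
\]
Let $\mathcal A$ consist of the polygonal functions $u\in x_2+\BV(\R^2)$ that have nonzero
gradient on each piece and are of $Q_1$-quasi least gradient in $\R^2$ for some
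$Q_1=Q_1(u)\in[Q_0,Q)$. This class contains $x_2$. Inequality \eqref{eq:quasi} is
preserved under convergence in the BV norm, so it suffices to verify the hypothesis of
Lemma~\ref{lem:baire}.

We say that $u$ has a \emph{ridge} with base $\beta\in\R$ and height $h>0$ at a point $z$
if, after a rigid motion taking $z$ to $0$, we have near $0$
\[
 u(x)=\begin{cases}\beta+\xi\cdot x&\text{if }x_2<0,\\
 \beta+h+\zeta\cdot x&\text{if }x_2>0,\end{cases}
\]
where $\xi_2>0>\zeta_2$, $|\xi_1|\le\theta|\xi_2|$ and $|\zeta_1|\le\theta|\zeta_2|$. We
will modify $u$ in the thin rhombi
\[
 P_\rho:=\{x:\ |x_2|<\rho-\theta|x_1|\}\subset B(0,\rho/\theta).
\]

\emph{Step 1: creating a ridge.} Let $u\in\mathcal A$, and let $U$ be a nonempty open set.
After a rigid motion we have $u=\beta_0+\alpha x_2$, with $\alpha>0$, on a disc $B\subset U$
centered at $0$. For small $\rho$, define
\[
 v:=\beta_0-\delta\alpha x_2\ \text{ in }P_\rho,\qquad v:=u\ \text{ elsewhere}.
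\]
In $B$ the gradient of $v$ is vertical and the jumps lie on segments of slope $\pm\theta$.
Hence $|Dv|\le\sqrt{1+\theta^2}\,|D_2v|$ in $B$.

Consider a vertical slice of $B$ with $y:=\rho-\theta|x_1|>0$. On it, $v$ increases for
$|x_2|>y$, jumps upwards by $(1+\delta)\alpha y$ at $x_2=\pm y$, and decreases by
$2\delta\alpha y$ in between. An open interval that carries both positive and negative
variation must contain one of the jumps. On the other slices $v$ is increasing. So
Lemma~\ref{lem:slice} applies with $\eps=4\delta$, and $v$ is of $Q_0$-quasi least gradient
in $B$.

As $\rho\to0$, both $\|v-u\|_\BV$ and $|Dv|(\overline B(0,\rho/\theta))$ tend to zero. Also
$|Du|\ge c\Leb$ for some $c>0$, since $u$ has finitely many pieces. Lemma~\ref{lem:glue},
with any $Q_2\in(Q_1,Q)$, shows that $v\in\mathcal A$ for small $\rho$. Finally, $v$ has a
ridge at the midpoint of a lower side of $P_\rho$. Indeed, the gradients of $v$ below and
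above this side are $(0,\alpha)$ and $(0,-\delta\alpha)$, and the vertical direction makes
the angle $\arctan\theta$ with its normal.

\emph{Step 2: raising a ridge.} Let $u\in\mathcal A$ have a ridge with base $\beta$ and
height $h$ at $z$. In the corresponding coordinates, choose a disc $B=B(0,R)$ on which $u$
has the above form and for which $R\max\{|\xi|,|\zeta|\}\le\delta h/4$. For small $\rho$,
define
\[
 v:=u+\delta h\,\chi_{P_\rho\cap\{x_2>0\}} .
\]
Again $|Dv|\le\sqrt{1+\theta^2}\,|D_2v|$ in $B$. On every vertical slice of $B$, the
function $v$ increases for $x_2<0$, jumps upwards by at least $h/2$ at $x_2=0$, and
decreases by at most $2\delta h$ in total for $x_2>0$. By Lemma~\ref{lem:slice} with
$\eps=4\delta$, it is of $Q_0$-quasi least gradient in $B$. As in Step~1, for small $\rho$
we have $v\in\mathcal A$, and $\|v-u\|_\BV$ is as small as we wish. The function $v$ has a
ridge at $z$ with base $\beta$ and height $(1+\delta)h$.

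\emph{Step 3: conclusion.} Given $u\in\mathcal A$, $U$, $M$ and $\eps$, we use Step~1 to
create a ridge at a point of $U$, with base $\beta$ and height $h$. We then apply Step~2
$N$ times, where $\beta+(1+\delta)^Nh>M$, keeping the total change in the BV norm below
$\eps$. The resulting function belongs to $\mathcal A$ and exceeds $M$ on a nonempty open
subset of $U$. Lemma~\ref{lem:baire} now gives the required function $u$ on $\R^2$.

For $n>2$, put $\widetilde u(x,y):=u(x)$ for $(x,y)\in\R^2\times\R^{n-2}$. If
$\varphi\in\BV_c(\R^n)$ has support $K$, with slices $K_y\subset\R^2$, then
\begin{align*}
 |D\widetilde u|(K)=\int_{\R^{n-2}}|Du|(K_y)\,dy
 &\le Q\int_{\R^{n-2}}|D(u+\varphi(\cdot,y))|(K_y)\,dy\\
 &\le Q\,|D(\widetilde u+\varphi)|(K).\qedhere
\end{align*}
\end{proof}

\begin{remark}
Continuity fails also for locally bounded functions of $Q$-quasi least gradient. To see
this, restrict $\mathcal A$ to the functions with $\|u-x_2\|_{L^\infty}<1$, where $x_2$
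refers to the original coordinates. Step~1 changes $u$ uniformly by $O(\rho)$, and Step~2
works equally well with any increment in $(0,\delta h]$. So, staying in the restricted
class, we can raise the upper trace of $u-x_2$ at the ridge above any given $M<1$ in
finitely many steps. The same steps can be applied to $-u$. The proof of
Lemma~\ref{lem:baire} then gives a function $u$ of $Q$-quasi least gradient such that
$u-x_2$ has essential supremum $1$ and essential infimum $-1$ on every nonempty open set.
\end{remark}

The restriction $n\ge2$ cannot be removed, since a BV function on the line is locally
bounded and has a representative that is continuous outside its jump set.

\end{document}
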